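# Local gradient estimates for conformally invariant fully nonlinear equations with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Y. Li's local gradient estimate for $f(\lambda(A_{g_u}))=h$ depends on $\|h\|_{C^1}$, on the derivative of the curvature, and on the injectivity radius. We remove all three dependences: only $\sup h u^{4/(n-2)}$ and a curvature bound are needed. For the $\sigma_k$ equations, $h\in L^p$ with $p>n$ suffices, and this range is sharp. For the nonconvex cones of Chu, Li and Li, bounded data give a Harnack inequality but in general no gradient bound. We also extend the accompanying Liouville theorem to equations without conformal invariance, answering a question of Li.

## 1. Introduction

A *cone* will mean a nonempty open symmetric cone $\Gamma\subsetneq\mathbb R^n$ with vertex at $0$ such that $\Gamma+\Gamma_n\subset\Gamma$, where $\Gamma_n$ is the positive orthant. Put $\mathbf 1=(1,\dots,1)$ and $\lambda^*=(1,-1,\dots,-1)$. A convex cone lies in $\Gamma_1=\{\sum\lambda_i>0\}$, so it satisfies $\lambda^*\notin\partial\Gamma$ when $n\ge3$.

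Let $(M^n,g)$ be a smooth connected Riemannian manifold. For $n\ge 3$, let $A_{g_u}$ be the Schouten tensor of $g_u=u^{4/(n-2)}g$, with eigenvalues taken with respect to $g_u$. We study
$$f(\lambda(\pm A_{g_u}))=h,\qquad \lambda(\pm A_{g_u})\in\overline\Gamma,\qquad u>0. \tag{1}$$

### Known results

Li [Li] proved two main theorems for convex cones, $n\ge3$, and the plus sign.

* Locally Lipschitz viscosity solutions of $\lambda(A_{g_u})\in\partial\Gamma$ on $\mathbb R^n$ are constant.
* Let $f\in C^1(\Gamma)\cap C(\overline\Gamma)$ be symmetric, homogeneous of degree one and zero on $\partial\Gamma$, with $f_{\lambda_i}>0$ and $\sum f_{\lambda_i}\ge\delta>0$. Then $C^3$ solutions of (1) satisfy a local bound $|\nabla\log u|\le C$. The constant depends on $\sup u$, $\|h\|_{C^1}$, the injectivity radius, and bounds for $\mathrm{Rm}$ and $\nabla \mathrm{Rm}$.

The gradient estimate is due to Guan–Wang [GW] for $f=\sigma_k^{1/k}$; see also [Ch, W] for concave $f$. Li–Nguyen–Wang [LNW] extended the Liouville theorem to continuous solutions.

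The strongest results I know are those of Chu–Li–Li [CLL, Theorems 1.2, 1.4, 1.5]. They prove both theorems for all cones and both signs, under the necessary condition $\pm\lambda^*\notin\partial\Gamma$. Their gradient estimate still requires $u\in C^3$ and depends on $\|h\|_{C^1}$ and $\nabla\mathrm{Rm}$. For rough $h$, Han [Han] proved $L^\infty$ and Harnack estimates for $\sigma_2$ in dimension four, under a smallness assumption.

There is recent progress on related Euclidean equations with rough data. He [He] and Liu–Ma–Zang [LMZ] prove gradient estimates when $\sigma_k(D^2v)\in L^q$, $q>n/k$. Caneti–Ferrari [CF] treat $|F(D^2v)+H(Dv)|\le K$. These equations have no gradient term inside the nonlinearity, and the bounds depend on the size of $v$. In (1), no bound on the oscillation of $\log u$ is available in advance.

### New results

Define
$$F(\lambda)=\sup\{t:\lambda-t\mathbf 1\in\Gamma\}.$$
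This function is finite, symmetric, nondecreasing in each variable and positively homogeneous. It satisfies $F(\lambda+t\mathbf 1)=F(\lambda)+t$, $\Gamma=\{F>0\}$ and $\partial\Gamma=\{F=0\}$. For a symmetric form $X$ we write $F(X)=F(\lambda(X))$, where $\lambda_1(X)\le\dots\le\lambda_n(X)$ are its eigenvalues with respect to $g$. Then $F$ is monotone and $|F(X)-F(Y)|\le\|X-Y\|$.

We say that $\Gamma$ satisfies (E) if there is $\theta>0$ such that
$$F(\mu)-F(\lambda)\ge\theta\min\{\mu_1-\lambda_1,\ \mu_n-\lambda_n\} \tag{E}$$
whenever $\lambda,\mu$ are increasingly ordered and $\lambda_i\le\mu_i$ for all $i$. This is a variant of the structure condition in [CF]. **Every convex cone satisfies (E)**, and so does every cone with convex complement (Lemma 6).

**Theorem 1.** Let $n\geq 3$, fix a sign in (1), and assume $\pm\lambda^*\notin\partial\Gamma$. Assume $f\ge\delta F$ on $\overline\Gamma$ for some $\delta>0$. Let $B_r(o)$ be a metric ball with compact closure on which $|\sec|\le\kappa$, and let $u\in C^2(B_r(o))$ solve (1). Put
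$$\Lambda=\frac1r+\sqrt\kappa+\Big(\delta^{-1}\sup_{B_r(o)}h\,u^{\frac4{n-2}}\Big)^{1/2}.$$
There is a constant $C$, depending only on $n$ and $\Gamma$, such that:

(a) If $\Gamma$ satisfies (E), in particular if $\Gamma$ is convex, then $|\nabla\log u|\le C\Lambda$ in $B_{r/2}(o)$.

(b) With or without (E), $\ \sup_{B_{r/2}(o)}u\le e^{C\Lambda r}\inf_{B_{r/2}(o)}u$.

Li's hypotheses imply $f\ge\delta F$: integrate $\sum f_{\lambda_i}\ge\delta$ from $\lambda-F(\lambda)\mathbf 1$ to $\lambda$. Thus (a) contains his gradient estimate.

Theorem 1 follows from a result for continuous functions that needs no conformal invariance. For $a,b\in\mathbb R$ set
$$W[v]=\nabla^2v+Q(\nabla v),\qquad Q(p)=a\,p\otimes p+b|p|^2g .$$
For a continuous symmetric tensor $S$, the inequality $F(W[v]+S)\ge -K$ holds *in the viscosity sense* if $F(W[\varphi]+S)\ge-K$ at every local maximum of $v-\varphi$, $\varphi\in C^2$. The inequality $\le K$ is tested at local minima.

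**Theorem 2.** Let $n\ge2$ and assume
$$b\neq0,\qquad (a+b,b,\dots,b)\notin\partial\Gamma. \tag{2}$$
Let $\alpha=1$ if $\Gamma$ satisfies (E), and $\alpha=\frac12$ otherwise. Suppose that $B_r(o)$ has compact closure, that $\sec\ge-K$ on it, and that $v\in C(B_r(o))$ satisfies $-K\le F(W[v])\le K$ in the viscosity sense. Then, with $\Lambda=C(n,\Gamma,a,b)\,(r^{-1}+\sqrt K)$,
$$|v(x)-v(y)|\le(\Lambda\, d(x,y))^\alpha\qquad\text{for }x\in B_{r/2}(o),\ d(x,y)\le1/\Lambda .$$

**Corollary 3.** Let $n\ge2$.

(a) Let $b\ne0$. All continuous viscosity solutions of $\lambda(W[v])\in\partial\Gamma$ on $\mathbb R^n$ are constant if and only if (2) holds. The "if" part holds on every complete manifold with $\sec\ge0$.

(b) Let $\Gamma$ be convex and $b\in\mathbb R$. All positive continuous viscosity solutions of
$$\lambda\Big(\nabla^2w+b\frac{|\nabla w|^2}{w}I\Big)\in\partial\Gamma\quad\text{on }\mathbb R^n$$
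are constant if and only if $b\ne-F(1,0,\dots,0)$.

The Liouville theorems quoted above are the Euclidean case $(a,b)=(1,-\frac12)$. Part (b) answers the question about "other constants $b$" that follows Question 1.1 in [Li]: exactly one value of $b$ fails.

The right-hand side may also be unbounded. Let $\mathbb B_t$ be the Euclidean ball of radius $t$ about $0$, and let $\Gamma_k$ be the Gårding cone.

**Theorem 4.** Let $3\le n<p<\infty$ and $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k)$, with $\pm\lambda^*\notin\partial\Gamma_k$. Let $g$ be a smooth metric on $\mathbb B_3$ with $\Theta^{-2}I\le(g_{ij})\le\Theta^2I$ and $\|g_{ij}\|_{C^2}\le\Theta$. Every $C^2$ solution of (1) in $\mathbb B_3$ satisfies
$$\sup_{\mathbb B_1}|\nabla\log u|\le C(n,p,\Theta)\Big(1+\big\|h\,u^{\frac4{n-2}}\big\|_{L^p(\mathbb B_3)}\Big)^{\frac p{2p-n}} .$$

The condition on $\lambda^*$ excludes only the minus sign with $k=n/2$, where the estimate is false [CLL].

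**Theorem 5 (sharpness).** Let $n\ge3$, let $g$ be Euclidean, and take the plus sign.

(a) For each $k<n$, the gradient bound of Theorem 4 fails at $p=n$, even for smooth solutions with $|\log u|$ uniformly bounded.

(b) For every $\varepsilon\in(0,1)$ there are smooth $u_j>0$ on $\mathbb R^n$, with $\log u_j$ locally uniformly bounded, such that $|\nabla\log u_j(0)|\to\infty$ and
$$|\lambda_i(A_{g_{u_j}})-1|\le\varepsilon\quad\text{on }\mathbb R^n,\qquad 2\le i\le n-1 .$$
Moreover, $\|h\|_{C^1}$ cannot be replaced by $\sup h$ in the general gradient estimate of [CLL].

For example, take $f=F=\sum c_i\lambda_i$ on ordered eigenvalues, with $c_i\ge0$, $\sum c_i=1$ and $F(\lambda^*)\neq0$. Then the estimate of Theorem 1(a) holds if and only if $c_1+c_n>0$, that is, if and only if (E) holds.

I do not claim that the exponent $\frac12$ in Theorem 2 is optimal. For cones violating (E), Theorem 1(b) complements the gradient estimate of [CLL] for $C^1$ data but does not contain it.

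**Method.** We double variables, following Ishii–Lions [IL], and use the second variation of length as in [AC]. Three mechanisms exclude a positive maximum.

* If the two points are far apart, we use (2).
* At intermediate distance, we couple them by a reflection composed with a dilation. This is an infinitesimal form of the moving spheres used in [Li, LNW].
* At small distance, we use (E) and an eigenvalue inequality of Caneti–Ferrari.

An induction on scales then removes any dependence on the oscillation. It replaces the blow-up argument of [Li, CLL].

## 2. Two algebraic lemmas

The dual cone $\widetilde\Gamma=\mathbb R^n\setminus(-\overline\Gamma)$ has $\widetilde F(\lambda)=-F(-\lambda)$. Hence $\Gamma$ satisfies (E) if and only if $\widetilde\Gamma$ does.

**Lemma 6.** If $\Gamma$ or its complement is convex, then (E) holds with $\theta=1/n$.

*Proof.* By duality assume that $\Gamma$ is convex, so that $F$ is concave. Let $\lambda\le\mu$ be ordered and put $t=\mu_1-\lambda_1\ge0$. Since $\mu_1\le\mu_j$, the vector $\mu-te_j$ lies on the segment joining $\mu-te_1$ to its image under the transposition $(1\,j)$. Thus $F(\mu-te_j)\ge F(\mu-te_1)\ge F(\lambda)$. Averaging over $j$ gives $F(\mu)-t/n=F(\mu-\frac tn\mathbf 1)\ge F(\lambda)$. ∎

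Write $e=e_1$ and $\xi=(\xi_1,\xi')$.

**Lemma 7.** Let $m,N>0$, and let $X,Y$ be symmetric matrices with
$$X(\xi,\xi)-Y(\zeta,\zeta)\le-m(\xi_1-\zeta_1)^2+N|\xi'-\zeta'|^2\qquad\text{for all }\xi,\zeta\in\mathbb R^n. \tag{3}$$

(i) Let $b\ne0$, $L>0$, $G=Q(Le)$ and $\varepsilon\ge0$. If $F(X+G)\ge-\varepsilon$ and $F(Y+G)\le\varepsilon$, then
$$\varepsilon\ge c\min\{L^2,\ L^4/N,\ m\},\qquad c=c(a,b)>0.$$

(ii) If (E) holds and $m\le N$, then $F(Y)-F(X)\ge\theta m^2/(4N)$.

*Proof.* (i) Let $P=I-e\otimes e$ and $J=I-2e\otimes e$. Then $G=L^2((a+b)\,e\otimes e+bP)=JGJ$. Put
$$t=\min\Big\{\frac12,\ \frac{|b|L^2}{2N},\ \frac{m}{(3|a+b|+|b|)L^2}\Big\},\qquad \mu=1+t\operatorname{sgn}b .$$
We have $|1-\mu^2|\le3t$ and $(1-\mu^2)b\le-t|b|$. Taking $\zeta=\mu J\xi$ in (3) gives
$$
\begin{aligned}
(X+G)-\mu^2J(Y+G)J&\le\big(-m+3t|a+b|L^2\big)\,e\otimes e+\big(Nt^2-t|b|L^2\big)P\\
&\le-\tfrac12t|b|L^2I .
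\end{aligned}
$$
Applying $F$ yields $-\varepsilon+\frac12t|b|L^2\le\mu^2F(Y+G)\le\frac94\varepsilon$. This proves (i).

(ii) This is [CF, Lemma 3.1] up to a constant; here is a short proof. Taking $\xi=\zeta$ gives $X\le Y$. Taking $(\xi,\zeta)=(0,e)$ gives $\lambda_n(Y)\ge m$. Now let $\xi$ be a unit eigenvector for $\lambda_n(X)$, and put $t=m/(2N)$ and $\zeta=(1-t)\xi$. Then
$$\lambda_n(X)\le(1-t)^2\lambda_n(Y)+Nt^2\le\lambda_n(Y)-tm+Nt^2=\lambda_n(Y)-\frac{m^2}{4N}.$$
The pair $(-Y,-X)$ also satisfies (3), so $\lambda_1(Y)-\lambda_1(X)\ge m^2/(4N)$ as well. Apply (E). ∎

## 3. The main estimate

Throughout this section we assume (2), and we are in one of two cases.

* **Lipschitz case:** (E) holds, $\alpha=1$, and $\beta\in(0,1)$ is fixed.
* **Hölder case:** $\alpha=\beta=\frac12$.

Let $\Omega\subset M$ be open and $\tau,s>0$. We say that $v\in C(\Omega)$ satisfies $H(\tau,s)$ if $\sec\ge-\tau s^{-2}$ on $\Omega$ and the following holds. For every ball $B_\rho(z)\Subset\Omega$ with $\rho\le s$, there are $w^\pm\in C^2(\overline B_\rho(z))$ with
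$$|w^\pm|+\rho|\nabla w^\pm|\le\tau(\rho/s)^{1+\beta}$$
such that, in the viscosity sense in $B_\rho(z)$,
$$F(W[v]+\nabla^2w^+)\ge-\tau s^{-2},\qquad F(W[v]+\nabla^2w^-)\le\tau s^{-2}.$$

The correctors $w^\pm$ are needed only for Theorem 4. Note that $H(\tau,s)$ implies $H(\tau,s')$ for $s'\le s$, and that it becomes $H(\tau,1)$ for the metric $s^{-2}g$.

We use two standard tools.

**The theorem on sums** [CIL, Theorem 3.2]. Suppose $u_1,u_2$ are continuous, $\Phi$ is $C^2$, and $u_1(\xi)-u_2(\zeta)-\Phi(\xi,\zeta)$ has a local maximum at $0\in\mathbb R^{2n}$. For every $\epsilon>0$ there are symmetric matrices $X',Y'$ with
$$(D_\xi\Phi,X')\in\overline J^{2,+}u_1(0),\quad(-D_\zeta\Phi,Y')\in\overline J^{2,-}u_2(0),\quad \operatorname{diag}(X',-Y')\le D^2\Phi+\epsilon I ,$$
where derivatives are taken at $0$. Viscosity inequalities with continuous coefficients hold on these closed semijets.

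**Upper barriers for the distance.** Let $\gamma:[0,d]\to M$ be a minimizing unit speed geodesic from $y$ to $x\neq y$, along which $\sec\ge-\tau$. Identify the tangent spaces along $\gamma$ with $\mathbb R^n$ by a parallel orthonormal frame with $e=\dot\gamma$. Put $V(t)=\frac td\xi+(1-\frac td)\zeta$, and let $\ell(\xi,\zeta)$ be the length of $t\mapsto\exp_{\gamma(t)}V(t)$.

Near $0$ the function $\ell$ is smooth, and $\ell\ge d(\exp_x\xi,\exp_y\zeta)$ with equality at $0$. The first and second variation formulas give, at $0$,
$$D\ell\,(\xi,\zeta)=\xi_1-\zeta_1,\qquad D^2\ell\,[(\xi,\zeta)]\le\frac{|\xi'-\zeta'|^2}{d}+\frac{\tau d}2\big(|\xi'|^2+|\zeta'|^2\big). \tag{4}$$
In particular, if $\tau d^2\le1$, then $\ell(\cdot,0)^2$ is a smooth upper barrier for $d(\cdot,y)^2$ at $x$, with gradient of length $2d$ and Hessian at most $3I$. When $x=y$, the function $d(\cdot,y)^2$ is itself such a barrier.

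**Proposition 8.** There is $R\ge 10$, depending only on $n,\Gamma,a,b,\beta$, such that the following holds with $\tau=R^{-2}$. Suppose that $v$ satisfies $H(\tau,1)$ in $\Omega$, that $B_R(o)\Subset\Omega$, and that
$$|v(x)-v(y)|\le1\qquad\text{for }x,y\in B_R(o)\text{ with }d(x,y)\le1 .$$
Then $|v(o)-v(y)|\le(d(o,y)/2)^\alpha$ whenever $d(o,y)\le2$.

*Proof.* Put $\nu=F(a+b,b,\dots,b)\ne0$, so that $F(Q(q))=\nu|q|^2$. The substitution
$$(v,w^\pm,\Gamma,a,b)\mapsto(-v,-w^\mp,\widetilde\Gamma,-a,-b)$$
preserves the hypotheses and changes the sign of $\nu$. So we may assume $\nu>0$.

Define
$$\phi_0(t)=\frac1{10}\int_0^t\big(1+e^{-s^{\beta/2}}\big)\,ds\quad\text{(Lipschitz case)},\qquad \phi_0(t)=\frac{t+\sqrt t}{10}\quad\text{(Hölder case)}.$$
Let $\eta\in(0,\frac1{100})$ be small, to be fixed at the end. Set
$$\phi(t)=\phi_0(t)+\eta^2t^2,\qquad T=5\eta^{-2},\qquad R=4T,\qquad\tau=R^{-2}.$$
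Then $\phi'\ge\frac1{10}$ and $15\tau\le\eta^2$. Also $\phi(t)\le(t/2)^\alpha$ on $[0,2]$, and $\tau t\phi'(t)\le3\eta^2$ on $(0,R]$.

Fix $z\in\overline B_2(o)$. It suffices to show that
$$\Psi(x,y)=v(x)-v(y)-\phi(d(x,y))-\eta^2d(x,z)^2\le0\quad\text{on }\overline B_T(z)\times\overline B_T(z).$$
Indeed, taking $x=z$ then gives $v(z)-v(y)\le\phi(d(z,y))$ for all $y,z\in\overline B_2(o)$. Suppose instead that $\Psi$ has a positive maximum at $(\bar x,\bar y)$. Then $\bar d=d(\bar x,\bar y)>0$.

*Step 1: the maximum is interior.* Any two points of $\overline B_T(z)$ are joined by a minimizing geodesic in $\overline B_{2T}(z)\subset B_R(o)$. Subdividing it gives $|v(x)-v(y)|\le1+d(x,y)$. Hence
$$\eta^2\bar d^{\,2}+\eta^2d(\bar x,z)^2\le1+\bar d. \tag{5}$$
So $\bar d$ and $d(\bar x,z)$ are both at most $2\eta^{-2}$, and the closed unit balls about $\bar x$ and $\bar y$ lie in $B_T(z)$.

*Step 2: the matrix inequality.* Let $\rho=\min\{1,\bar d/4\}$. Take the corrector $w^+$ on $B_\rho(\bar x)$ and the corrector $w^-$ on $B_\rho(\bar y)$. On $\overline B_\rho(\bar x)\times\overline B_\rho(\bar y)$ consider
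$$\Psi(x,y)+w^+(x)-w^-(y)-5\tau\rho^{\beta-1}\big(d(x,\bar x)^2+d(y,\bar y)^2\big).$$
At $(\bar x,\bar y)$ this is at least $\max\Psi-2\tau\rho^{1+\beta}$. On the boundary it is at most $\max\Psi-3\tau\rho^{1+\beta}$. So it has an interior maximum point, which we call $(x,y)$ from now on. Put
$$d=d(x,y)\in[\bar d/2,\,3\bar d/2],\qquad L=\phi'(d),\qquad m=-\phi_0''(d)>0,\qquad N=L/d .$$

Replace the distance between the two variables by $\ell$, and the three squared distances to fixed points by their upper barriers. We obtain a smooth $\Phi$ such that
$$(v+w^+)(\exp_x\xi)-(v+w^-)(\exp_y\zeta)-\Phi(\xi,\zeta)$$
has a local maximum at $0$. By (4),
$$|D_\xi\Phi-Le|\le2\eta^2d(x,z)+10\tau,\qquad|D_\zeta\Phi+Le|\le10\tau,$$
and $D^2\Phi[(\xi,\zeta)]$ is at most
$$-m(\xi_1-\zeta_1)^2+N|\xi'-\zeta'|^2+\Big(4\eta^2+\frac{\tau dL}2+3\eta^2+15\tau\rho^{\beta-1}\Big)\big(|\xi|^2+|\zeta|^2\big).$$
The last coefficient is strictly less than $\omega:=10\eta^2\rho^{\beta-1}$.

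Apply the theorem on sums with $\epsilon$ small, and set
$$X=X'-\omega I,\quad Y=Y'+\omega I,\quad p=D_\xi\Phi-\nabla w^+(x),\quad q=-D_\zeta\Phi-\nabla w^-(y).$$
Then $X,Y$ satisfy (3). The Christoffel symbols vanish at the centres of normal coordinates, and $\tau\le\omega$. Therefore $H(\tau,1)$ gives
$$F(X+Q(p))\ge-2\omega,\qquad F(Y+Q(q))\le2\omega, \tag{6}$$
$$|p-Le|\le2\eta^2d(x,z)+\eta^2,\qquad|q-Le|\le\eta^2 . \tag{7}$$

*Step 3: $d$ is bounded independently of $\eta$.* Suppose $\bar d\ge4$, so that $\omega=10\eta^2$. Taking $\xi=0$ in (3) gives $Y\ge-NI$. Since $|q|\ge L/2$, (6) yields
$$\nu L^2/4\le L/d+20\eta^2 .$$
We require $20\eta^2\le\nu/800$. As $L\ge\frac1{10}$, this gives $\nu L^2/8\le L/d$, so $d\le80/\nu$. Whether or not $\bar d\geq 4$, we conclude that
$$d,\ \bar d\le D:=6+240/\nu .$$

Below, $c$ and $C$ denote positive constants depending only on $n,\Gamma,a,b,\beta$, and not on $\eta$. By (5), $d(x,z)\le C/\eta$. So (7) gives $|p-Le|+|q-Le|\le C\eta$. We also have
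$$\rho\ge cd,\qquad cd^{\alpha-1}\le L\le Cd^{\alpha-1}\le Cd^{\beta-1}.$$
With $G=Q(Le)$, it follows that $\|Q(p)-G\|+\|Q(q)-G\|\le C\eta L$. Thus (6) becomes
$$F(X+G)\ge-\varepsilon,\qquad F(Y+G)\le\varepsilon,\qquad\text{where }\varepsilon=C\eta\,d^{\beta-1}. \tag{8}$$

*Step 4: the contradiction.* We claim that $\varepsilon\ge c\,d^{\beta-1}$. By Lemma 7(i),
$$\varepsilon\ge c\min\{L^2,\ L^3d,\ m\}. \tag{9}$$

In the Hölder case, $L\ge cd^{-1/2}$ and $m=\frac1{40}d^{-3/2}$. Since $d\le D$, the claim follows from (9).

In the Lipschitz case, $c\le L\le C$ and $m=\frac\beta{20}d^{\beta/2-1}e^{-d^{\beta/2}}$. So (9) gives $\varepsilon\ge cd$. Moreover $m\le N$, $m^2/N\ge cd^{\beta-1}$ and $\|G\|\le C$. Lemma 7(ii) and (8) then give
$$2\varepsilon\ge F(Y)-F(X)-2\|G\|\ge c\,d^{\beta-1}-C .$$
This proves the claim for $d\le d_0$, where $d_0>0$ is independent of $\eta$. For $d\ge d_0$ the claim follows from $\varepsilon\ge cd$.

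The claim and (8) give $c\le C\eta$. This is false once $\eta$ is fixed small enough. ∎

We now remove the oscillation hypothesis.

**Proposition 9.** Let $R,\tau$ be as in Proposition 8. If $v$ satisfies $H(\tau,s)$ in $\Omega$ and $B_{2Rs}(o)\Subset\Omega$, then
$$|v(o)-v(y)|\le(d(o,y)/s)^\alpha\qquad\text{for }d(o,y)\le s .$$

*Proof.* Let $s_j=2^{-j}s$ and $U_j=\{x:d(x,o)\le R(s-s_j)\}$. Let $(P_j)$ be the statement that $|v(x)-v(y)|\le1$ whenever $x\in U_j$ and $d(x,y)\le s_j$. By uniform continuity, $(P_j)$ holds for large $j$.

Assume $(P_{j+1})$ and let $x\in U_j$. Then $B_{Rs_{j+1}}(x)\subset U_{j+1}$. Proposition 8, applied at $x$ with the metric $s_{j+1}^{-2}g$, gives
$$|v(x)-v(y)|\le(d(x,y)/s_j)^\alpha\qquad\text{for }d(x,y)\le s_j .$$
In particular $(P_j)$ holds. Descending to $j=0$ proves the proposition. ∎

## 4. Proofs of the estimates and the Liouville theorem

**Proof of Theorem 2.** Take $\Omega=B_r(o)$, $\beta=\frac12$ and $s^{-1}=R(5/r+\sqrt K)$. Then $K\le\tau s^{-2}$, so $H(\tau,s)$ holds with $w^\pm=0$. For $x\in B_{r/2}(o)$ we have $B_{2Rs}(x)\Subset\Omega$. Apply Proposition 9 at $x$. ∎

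**Proof of Theorem 1.** Put $v=\mp\frac2{n-2}\log u$ and $(a,b)=\pm(1,-\frac12)$. Then $(a+b,b,\dots,b)=\pm\frac12\lambda^*$, so (2) holds. The conformal change formula reads
$$\pm A_{g_u}=W[v]\pm A_g. \tag{10}$$
Eigenvalues with respect to $g$ are $u^{4/(n-2)}$ times those with respect to $g_u$. Hence
$$0\le F(W[v]\pm A_g)\le\delta^{-1}h\,u^{4/(n-2)} . \tag{11}$$
Since $\|A_g\|\le C(n)\kappa$, Theorem 2 applies with $K=C(n)\Lambda^2$. This gives (a). Subdividing a minimizing geodesic from $o$ to $x\in B_{r/2}(o)$ gives $|v(x)-v(o)|\le1+C\Lambda r$. As $\Lambda r\ge1$, (b) follows. ∎

Only (11) was used. So Theorem 1 also holds for continuous $u$ satisfying (11) in the viscosity sense. In that case (a) says that $\log u$ is locally Lipschitz with the stated bound.

**Proof of Corollary 3.** (a) If (2) holds, take $K=0$ and let $r\to\infty$ in Theorem 2. Otherwise $v=x_1$ is a nonconstant solution.

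(b) With $v=\log w$, the equation becomes $\lambda(W[v])\in\partial\Gamma$ with $a=1$. Also $F(1+b,b,\dots,b)=F(e_1)+b$. If this number vanishes, $w=e^{x_1}$ is a solution. If it does not vanish and $b\ne0$, apply (a).

The remaining case is $b=0$ and $F(e_1)>0$. A concave symmetric function of the eigenvalues is concave on matrices. So for $P\ge0$,
$$\|P\|\ge F(X+P)-F(X)\ge F(P)\ge F(e_1)\|P\| .$$
Thus $F(\nabla^2w)=0$ is uniformly elliptic. The Krylov–Safonov Harnack inequality [CC, Theorem 4.3], applied to $w-\inf w$ on large balls, shows that $w$ is constant. ∎

**Proof of Theorem 4.** Let $v,a,b$ be as in (10). Put
$$Z=W[v]\pm A_g,\qquad\psi=h\,u^{4/(n-2)},\qquad K=1+\|\psi\|_{L^p(\mathbb B_3)},\qquad\beta=1-n/p .$$
We may assume $K<\infty$. Then $F(Z)\ge0$ and $\sigma_k^{1/k}(Z)=\psi$, and $\psi$ is continuous and nonnegative. We verify $H(\tau,s)$ in $\Omega=\mathbb B_2$.

Let $z\in\mathbb B_2$ and $\rho\le1/(4\Theta)$. Let $U\Subset\mathbb B_3$ be the Euclidean ball of radius $2\Theta\rho$ about $z$. The metric ball $B_\rho(z)$ lies in the concentric ball of half that radius.

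Choose $\psi_1\in C^\infty(\overline U)$ with $\psi_1>\psi$ and $\|\psi_1\|_{L^p(U)}\le K$. By [CNS] there is a strictly convex $w\in C^\infty(\overline U)$ with
$$\det D^2w=(\Theta^2\psi_1)^n\ \text{ in }U,\qquad w=0\ \text{ on }\partial U .$$
Alexandrov's estimate and Hölder's inequality give $|w|\le C\rho\|\psi_1\|_{L^n(U)}\le CK\rho^{1+\beta}$ in $U$. By convexity,
$$|w|+\rho|\nabla w|\le CK\rho^{1+\beta}\quad\text{on }\overline B_\rho(z).$$

Regard the coordinate Hessian $P=D^2w$ as a positive definite form. We claim that $F(Z-P)\le0$. Otherwise $\lambda(Z-P)\in\Gamma_k$ at some point. There, the superadditivity of $\sigma_k^{1/k}$ and Maclaurin's inequality give
$$\psi=\sigma_k^{1/k}(Z)\ge\sigma_k^{1/k}(P)\ge\det(g^{-1}P)^{1/n}\ge\psi_1,$$
a contradiction.

Take $w^+=0$ and $w^-=-w$. Since $\|\nabla^2w-P\|\le C|\nabla w|$ and the curvature is bounded,
$$F(W[v])\ge-C,\qquad F(W[v]+\nabla^2w^-)\le C+CK\rho^\beta\quad\text{in }B_\rho(z).$$
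Hence $H(\tau,s)$ holds for $s=cK^{-1/(1+\beta)}$, with $c=c(n,p,\Theta)$ small. Decreasing $c$, we also have $B_{2Rs}(o)\Subset\mathbb B_2$ for every $o\in\mathbb B_1$.

The cone $\Gamma_k$ is convex, so Proposition 9 applies in the Lipschitz case. It gives $|\nabla v(o)|\le1/s=CK^{p/(2p-n)}$. ∎

## 5. Proof of Theorem 5

Here $(a,b)=(1,-\frac12)$ and $u=e^{-(n-2)v/2}$. The eigenvalues of $A_{g_u}$ with respect to $g_u$ are those of the matrix $\mathcal A[v]=e^{2v}W[v]$.

**(a)** By scaling, it is enough to work in a fixed small ball $\mathbb B_{r_0}$. For $0<\varepsilon<r_0$ put
$$s=(|x|^2+\varepsilon^2)^{1/2},\qquad l=\log(1/s),\qquad v_\varepsilon=\frac sl+c\,x_1\log l ,$$
where $0<c<1$ is a small constant.

The function $s\mapsto s/l$ is convex, with derivative at least $1/l$. The ordered eigenvalues of $D^2s$ are at least $s^{-1}(0,1,\dots,1)$. Direct differentiation gives
$$\|D^2(s/l)\|+\|D^2(x_1\log l)\|\le\frac C{sl},\qquad|\nabla v_\varepsilon|\le C\log l .$$
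For $k<n$ we have $F(0,1,\dots,1)>0$. Choosing $c$ and then $r_0$ small, we obtain
$$F(W[v_\varepsilon])\ge\frac{F(0,1,\dots,1)-Cc}{sl}-C(\log l)^2>0\quad\text{in }\mathbb B_{r_0}.$$
The functions $v_\varepsilon$ are uniformly bounded, and
$$0<h_\varepsilon:=\sigma_k^{1/k}(\mathcal A[v_\varepsilon])\le\frac C{sl}\le\frac C{|x|\log(1/|x|)}\in L^n(\mathbb B_{r_0}).$$
However, $|\nabla v_\varepsilon(0)|=c\log\log(1/\varepsilon)\to\infty$.

**(b)** The function $v_0=\log\big((1+|x|^2)/\sqrt2\big)$ has $\mathcal A[v_0]\equiv I$. Starting from it and from $p_0=0$, we construct smooth functions $v_j$ and numbers $p_j\ge0$ with
$$v_j(0)=v_0(0),\qquad\nabla v_j(0)=p_je,\qquad\mathcal A[v_j](0)=I, \tag{12}$$
$$\sup|v_j-v_0|<1,\qquad\big\|(\mathcal A[v_j]-I)|_{e^\perp}\big\|\le\varepsilon\ \text{ on }\mathbb R^n . \tag{13}$$
Here $|_{e^\perp}$ denotes restriction of a quadratic form.

Fix $\chi\in C_c^\infty(\mathbb B_1)$ equal to $1$ near $0$, and $\vartheta\in C_c^\infty(\mathbb R)$ equal to the identity near $0$. Let $c\in(0,1)$ be a small constant. Given $v_j$, put
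$$t=\frac{c\varepsilon}{1+p_j},\qquad p_{j+1}=p_j+t,\qquad S=Q(p_je)-Q(p_{j+1}e).$$
Then $\|S\|\le Cc\varepsilon$. Define $v_{j+1}=v_j+\varphi$, where
$$\varphi(x)=\chi(x/\rho)\Big[t\rho^3\vartheta(x_1/\rho^3)+\tfrac12S(x,x)\Big].$$

Near $0$ we have $\varphi=tx_1+\frac12S(x,x)$, so (12) holds for $j+1$. As $\rho\to0$, uniformly in $x$,
$$\varphi=o(1),\qquad|\nabla\varphi|\le Ct+o(1),\qquad\|D^2\varphi|_{e^\perp}\|\le C\|S\|+o(1).$$
On $\mathbb B_\rho$, which contains the support of $\varphi$, we also have $\nabla v_j=p_je+o(1)$, $\mathcal A[v_j]=I+o(1)$ and $e^{2v_j}=\frac12+o(1)$. Therefore, on $\mathbb B_\rho$,
$$\big\|(\mathcal A[v_{j+1}]-I)|_{e^\perp}\big\|\le C\|S\|+Ct(1+p_j)+o(1)\le Cc\varepsilon+o(1).$$
Here $C$ depends only on $n,\chi,\vartheta$. Fix $c$ with $Cc\le\frac12$, and then take $\rho$ small, depending on $j$. This gives (13) for $j+1$.

Since $p_{j+1}=p_j+c\varepsilon/(1+p_j)$, we have $p_j\to\infty$. By (13) and Cauchy interlacing, the eigenvalues $\lambda_2,\dots,\lambda_{n-1}$ of $\mathcal A[v_j]$ lie in $[1-\varepsilon,1+\varepsilon]$.

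It remains to exhibit a smooth $f$ admissible in [CLL]. Let $n=3$ and $\Gamma=\{\lambda_2>0\}$, where $\lambda_2$ is the middle entry. Then $\lambda^*\notin\overline\Gamma$. For $\lambda\in\Gamma$, define $f(\lambda)=t>0$ by
$$\sum_{i=1}^3\tanh\mu_i=0,\qquad\mu_i=\lambda_i/t-3 .$$
The sum is positive for small $t$ and negative for large $t$. At any root, $|\tanh\mu_2|<\frac12$, so $|\mu_2|<1$ and $\operatorname{sech}^2\mu_2>\frac34$. Since $|\mu|\operatorname{sech}^2\mu\le\frac12$ for all real $\mu$,
$$\tfrac34\le\Sigma:=\sum_i(\mu_i+3)\operatorname{sech}^2\mu_i\le\tfrac{21}2 .$$
The $t$-derivative of the sum at a root is $-\Sigma/t<0$. So the root is unique, and $f$ is smooth, symmetric and homogeneous of degree one. Moreover,
$$f_{\lambda_i}=\frac{\operatorname{sech}^2\mu_i}{\Sigma}>0,\qquad\sum_if_{\lambda_i}\ge\frac1{14},\qquad\frac{\lambda_2}4\le f\le\frac{\lambda_2}2 .$$
In particular $f$ extends continuously by $0$ to $\partial\Gamma$, and $(f,\Gamma)$ satisfies the hypotheses of [CLL, Theorem 1.4]. With $\varepsilon=\frac12$, the functions $h_j=f(\lambda(\mathcal A[v_j]))$ take values in $[\frac18,1]$, while $|\nabla v_j(0)|\to\infty$. ∎
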